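# Full Completeness for WS1 and the Limits of Finite Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Churchill, Laird and McCusker introduced a first-order logic, WS1, whose proofs denote history-sensitive winning strategies. They showed that, without function symbols, each bounded uniform winning strategy comes from exactly one analytic proof. We remove both hypotheses, replacing their rule for matching variables by case distinctions on equations between terms. Over any countable language, the uniform winning strategies on any sequent then correspond bijectively to the analytic proofs satisfying a condition on infinite branches. The finite proofs denote exactly the strategies that are bounded and continuous.

We also determine how far finite proofs can reach. They prove every valid sequent that does not contain $!$. One occurrence of $!$ makes WS1, and every sound effective extension of it, incomplete. More exactly, for $k\ge1$, validity of function-free sequents with $!$ nested at most $k$ deep is many-one equivalent to deciding the winner of $\Sigma^0_{2k+2}$ games.

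## 1. Introduction

A model is *fully complete* when all its elements are denotations of proofs [1]. The logic WS1 of Churchill, Laird and McCusker [4] was designed to have such a model in the strategies that interpret programs with state. Its formulas denote families of games indexed by first-order structures. Its proofs denote winning strategies that are uniform in the structure. We call a sequent *valid* if it has such a strategy.

The main result of [4], Theorem 7.1, says that if the language has no function symbols, then every bounded uniform winning strategy is denoted by a unique analytic proof. Section 7.6 of that paper, under the same restriction on the language, matches infinitely deep proofs with *total* strategies, which need not be winning.

This leaves three questions. What happens when there are function symbols? Which infinite proofs denote winning strategies? And does every valid sequent have a finite proof, even if its winning strategies are all unbounded? We answer all three.

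### 1.1 Related Work

The games are those of Blass [3], with Hyland's exponential [9] and Laird's sequoid [12]. Our propositional rules and the method of reification come from [4]. Laurent [13] proves full completeness for classical first-order logic with function symbols in a Hyland–Ong model. There terms occur syntactically in moves, whereas our strategies can depend on which terms are equal in a structure.

Conditions on infinite branches are standard for circular and infinitary proofs [2, 17], and Clairambault [5] gives winning conditions for fixpoints in game semantics. Our condition evaluates a tree of subformulas instead of following one thread. The complexity of infinitary systems for linear logic is studied by Das, De and Saurin [7] and by Das and Pshenitsyn [8]. The latter obtain completeness for levels of the hyperarithmetical hierarchy. The problems classified here lie beyond that hierarchy.

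Our lower bound draws on three older ideas. Fair search through the copies of an exponential is familiar from Blass [3] and Coquand [6]. Representing a linear resource by a choice that can be made only once follows Japaridze [10]. Our arithmetical normal form is a variant of that of Kreisel, Shoenfield and Wang [11].

### 1.2 Contribution

Theorem 4.1 gives full completeness for every countable language, every sequent and every uniform winning strategy. It also identifies the strategies that have finite analytic proofs. The theorem of [4] becomes false if function symbols are simply admitted, so some change to the notion of proof is unavoidable.

Theorem 5.1 shows that finite proofs are complete for sequents without $!$, however $?$ and function symbols are used. Theorem 6.1 computes the complexity of function-free validity at each nesting depth of $!$. With one occurrence of $!$, validity is already neither $\Sigma^1_1$ nor $\Pi^1_1$. Thus the infinite proofs of Theorem 4.1 cannot be replaced by any effective system of finite ones.

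## 2. Games and Strategies

### 2.1 Formulas as Games

We recall the definitions of [4]. Fix a countable first-order language. Its predicate symbols come in complementary pairs, $\phi$ (negative) and $\overline\phi$ (positive), including $=$ (negative) and $\ne$. We call positive atoms *facts*. The negative and positive formulas are

$$
\begin{aligned}
M,N&::=\mathbf 1\mid\bot\mid\phi(\vec s)\mid M\otimes N\mid M\oslash N\mid N\lhd P\mid M\,\&\,N\mid\forall x.N\mid{!N},\\
P,Q&::=\mathbf 0\mid\top\mid\overline\phi(\vec s)\mid P\mathbin{⅋}Q\mid P\lhd Q\mid P\oslash N\mid P\oplus Q\mid\exists x.P\mid{?P}.
\end{aligned}
$$

The letter $A$ ranges over both kinds. Put ${\downarrow}N=\top\oslash N$ and ${\uparrow}P=\bot\lhd P$. The connectives $\otimes,\oslash,!,\&,\forall$ are *conjunctive* and the others are *disjunctive*.

A *model* over a finite set $X$ of variables is a structure $L$, possibly empty, with a valuation $v$ of $X$. In a model, each formula denotes a game between Opponent and Player. Plays alternate, and Opponent starts exactly when the formula is negative.

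- The games $\mathbf 1$ and $\mathbf 0$ have no moves. The game $\bot$ has one Opponent move and $\top$ has one Player move.
- If the fact $\overline\phi(\vec s)$ holds, it denotes $\top$ and $\phi(\vec s)$ denotes $\bot$. Otherwise they denote $\mathbf 0$ and $\mathbf 1$.
- In an *additive* ($\&,\oplus,\forall,\exists$), the first move selects a component, where the whole play takes place. The components of a quantifier are indexed by $L$.
- In a *merge* (the remaining connectives), a play is an alternating interleaving of plays of the components. For $\oslash$ and $\lhd$ it must start on the left. The components of an exponential are copies $0,1,2,\dots$ of its body, opened in order.

A finite play is won by the participant who is not to move. An infinite play of an additive is decided in the selected component. Player wins an infinite play of a conjunctive merge if he wins in all components, and of a disjunctive merge if he wins in some component.

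In a conjunctive merge, no component is at Player's turn when Opponent is to move, and exactly one is when Player is to move. This holds initially and is preserved by every move. So only Opponent can switch components. The dual statement holds for disjunctive merges.

### 2.2 Uniform Strategies

A *strategy* is a set of plays at Opponent's turn, closed under prefixes of that kind, with at most one reply to any position. In a negative game it contains the empty play. It is *total* if it replies to every position at Player's turn that is consistent with it. It is *winning* if, in addition, Player wins every infinite play consistent with it.

A *morphism* $h:(L,v)\to(L',v')$ preserves the valuation, the functions and all positive predicates. Since it preserves $\ne$, it is injective. It maps plays to plays by renaming the choices made at quantifiers.

**Definition.** A family $\sigma$ of strategies, indexed by a class of models over $X$, is *uniform* if $h(\sigma_{L,v})\subseteq\sigma_{L',v'}$ for every morphism $h$ between models in the class. It is total or winning if all its members are. It is *bounded* if a single number bounds the lengths of all its plays.

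This is the lax naturality condition of [4], written in terms of plays.

We need one further property. A *pattern* is a finite sequence of moves in which Opponent's choices at quantifiers are distinct new variables, and Player's are terms in $X$ and the variables introduced earlier. Write $s[\bar v]$ for the value of a pattern $s$ under an extension $\bar v$ of $v$ to its variables.

**Definition.** The family $\sigma$ is *continuous* if, whenever $s[\bar v]\in\sigma_{L,v}$, there is a finite set $D$ of facts and equations, true in $(L,\bar v)$, with the following property: $s[\bar v']\in\sigma_{L',v'}$ whenever $(L',v')$ is in the class and $(L',\bar v')$ satisfies $D$.

### 2.3 Winning Plays

Unfold the syntax tree of a formula by giving each exponential infinitely many children, one for each copy. A quantifier keeps its single child. The nodes of this tree are *addresses*. The tree has finite height, and every move is made at a leaf.

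**Definition.** Fix an infinite sequence of leaves. An address is *recurrent* if infinitely many terms of the sequence lie below it. It is *good* if it is recurrent and either

- it is conjunctive and all its recurrent children are good, or
- it is disjunctive and some child is good.

The sequence is good if the root is good.

**Lemma 2.1.** *Player wins an infinite play if and only if its sequence of addresses is good. No address whose subformula is free of $!$ is good.*

*Proof.* We show, by induction on subformulas, that Player wins the subplay at a recurrent address exactly when that address is good. A leaf carries at most one move, so it is not recurrent. An additive has exactly one recurrent child, which decides the subplay.

In a conjunctive merge, a component at Player's turn receives the next move of the merge. If the merge is recurrent, its non-recurrent components therefore end at Opponent's turn and are won by Player. So he wins the merge exactly when he wins its recurrent components. The disjunctive case is dual.

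For the second claim, a recurrent conjunctive address other than $!$ has finitely many children, hence a recurrent one. Now use induction again. ∎

## 3. The Logic

### 3.1 Sequents

Let $T(X)$ be the term algebra on $X$, and $\mathrm{Con}(X)$ the set of its congruences. As a closed subset of $2^{T(X)\times T(X)}$, the space $\mathrm{Con}(X)$ is compact. Its clopen subsets are those defined by finite Boolean combinations of equations. The *kernel* of a model is the congruence of equations that hold in it. Morphisms preserve kernels.

A *context* $\Phi=(X;U;\Theta)$ consists of a finite set $X$ of variables, a nonempty set $U\subseteq\mathrm{Con}(X)$ called the *guard*, and a finite set $\Theta$ of facts other than disequations. Its models are those which have kernel in $U$ and satisfy $\Theta$. A guard is *finitary* if it is clopen. A consistent context of [4] is the special case in which the guard is a conjunction of disequations.

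For $\kappa\in\mathrm{Con}(X)$, the *least model* $L_\kappa$ has carrier $T(X)/\kappa$. Apart from disequations, its true facts are those congruent to members of $\Theta$. Two properties are immediate.

- **(L1)** $L_\kappa$ has a morphism to every model of $\Theta$ with kernel $\kappa$.
- **(L2)** For each fact or equation, the set of $\kappa$ such that $L_\kappa$ satisfies it is clopen.

A *sequent* is $\Phi\vdash\Gamma$, where $\Gamma$ is a nonempty list of formulas over $X$. The list is read as a left-associated formula, each comma being $\oslash$ or $\lhd$ according to the polarity of the formula after it. A *uniform strategy on the sequent* is a uniform family indexed by the models of $\Phi$.

### 3.2 Proofs

The following rules are from [4]. They leave the context unchanged.

| Kind | Conclusion | Premises |
|---|---|---|
| Axioms | $\mathbf 1,\Gamma$ | none |
| | $\top$ | none |
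| Structural | $A\oslash N,\Gamma$ | $A,N,\Gamma$ |
| | $A\lhd P,\Gamma$ | $A,P,\Gamma$ |
| | $!N,\Gamma$ | $N,!N,\Gamma$ |
| | $?P,\Gamma$ | $P,?P,\Gamma$ |
| | $\bot,N,\Gamma$ | $\bot,\Gamma$ |
| | $\bot,P,Q,\Gamma$ | $\bot,P\mathbin{⅋}Q,\Gamma$ |
| | $\bot,P,N,\Gamma$ | $\bot,P\oslash N,\Gamma$ |
| | $\top,P,\Gamma$ | $\top,\Gamma$ |
| | $\top,M,N,\Gamma$ | $\top,M\otimes N,\Gamma$ |
| | $\top,N,P,\Gamma$ | $\top,N\lhd P,\Gamma$ |
| Moves | $\bot,P$ | $P$ |
| | $\top,N$ | $N$ |
| Pairs | $M\,\&\,N,\Gamma$ | $M,\Gamma$ and $N,\Gamma$ |
| | $M\otimes N,\Gamma$ | $M,N,\Gamma$ and $N,M,\Gamma$ |

The remaining rules involve the context. Write $\Phi_V$ for $\Phi$ with its guard replaced by $V$. A premise whose guard would be empty is omitted.

- **($\forall$)** Infer $\Phi\vdash\forall x.N,\Gamma$ from $(X\uplus\{x\};U^x;\Theta)\vdash N,\Gamma$. Here $U^x$ consists of the congruences that restrict into $U$, and the bound variable is renamed to the first one outside $X$.
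- **(at$-$)** Infer $\Phi\vdash\phi(\vec s),\Gamma$ from $\Phi'\vdash\bot,\Gamma$. The context $\Phi'$ adds $\overline\phi(\vec s)$ to $\Theta$, or to the guard if it is a disequation.
- **(at$+$)** Infer $\Phi\vdash\overline\phi(\vec s),\Gamma$ from $\Phi\vdash\top,\Gamma$, provided the fact holds in all models of $\Phi$.
- **($\oplus$)** For a partition $U=U_1\sqcup U_2$, infer $\Phi\vdash P\oplus Q,\Gamma$ from $\Phi_{U_1}\vdash P,\Gamma$ and $\Phi_{U_2}\vdash Q,\Gamma$.
- **(⅋)** For such a partition, infer $\Phi\vdash P\mathbin{⅋}Q,\Gamma$ from $\Phi_{U_1}\vdash P,Q,\Gamma$ and $\Phi_{U_2}\vdash Q,P,\Gamma$.
- **($\exists$)** For a partition $U=\bigsqcup_{t\in T(X)}U_t$, infer $\Phi\vdash\exists x.P,\Gamma$ from the sequents $\Phi_{U_t}\vdash P[t/x],\Gamma$. For each $\kappa\in U_t$, the term $t$ must be first in its $\kappa$-class, in a fixed enumeration of terms.

The last three are the *choice rules*. Each is a rule of [4] combined with a case distinction, and together they replace the matching rule. Being first in its class is a clopen condition on $\kappa$, since each term has finitely many predecessors.

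**Definition.** An *analytic proof* is a possibly infinite tree of instances of these rules. It is *finitary* if all its guards are finitary. It is *finite* if it is finitary and has finitely many nodes.

By compactness, finitary proofs are finitely branching. Their guards can be written as quantifier-free formulas, up to equivalence. All side conditions are then ground entailments with equality, which are decidable [16].

Label the subformulas of the end sequent with their addresses and carry the labels upwards. Successive unfoldings of an exponential produce its successive children. Connectives created by the structural rules for $\bot$ and $\top$ have no label. Each move rule then removes a unit with a definite address.

The *weight* of a sequent is the pair (size of its first formula, length of its list), ordered lexicographically. Terms do not count towards size, and atoms are larger than units. Every rule except a move rule lowers the weight from conclusion to premise. An infinite branch therefore contains infinitely many move rules, and determines an infinite sequence of addresses.

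**Definition.** A branch is *consistent* if some congruence on the terms in all its variables restricts into each of its guards. A proof is *progressing* if every consistent infinite branch has a good sequence of addresses.

In a finitary proof every branch is consistent. Indeed, its guards define a decreasing sequence of nonempty closed sets in a compact space.

### 3.3 Semantics of Proofs

Each rule instance $r$ acts on families of strategies, one model at a time.

- An axiom gives the unique total strategy.
- For a structural rule, premise and conclusion have the same plays up to retagging, with the same addresses. These are the isomorphisms of [4, Figure 1].
- A move rule prefixes the move of the unit it removes.
- For $\&$, $\otimes$ and $\forall$, Opponent's first move selects the premise or the value of $x$.
- For an atom whose fact holds, the two games coincide. If the fact fails, the atom is negative and there are no moves.
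- A choice rule uses the premise whose guard contains the kernel of the model.

**Lemma 3.1.** *There is exactly one assignment of a family of sets of plays $[\![\pi]\!]$ to each analytic proof such that $[\![r((\pi_i)_i)]\!]=r(([\![\pi_i]\!])_i)$. Each $[\![\pi]\!]$ is a uniform total strategy.*

*Proof.* Whether a play of length $n$ belongs to $r((\sigma_i)_i)$ is either settled outright or reduces to the same question about one play in one premise. That play has length $n-1$ if $r$ is a move rule. Otherwise it has length $n$ and the premise has smaller weight. So the equation is a definition by induction on the pair (length, weight).

The same induction proves closure under prefixes, existence and uniqueness of replies, and preservation by morphisms. For the last point, morphisms preserve kernels and facts, so a play and its image select the same premise. ∎

Unfolding the definition, a play of $[\![\pi]\!]$ at $(L,v)$ is *traced* along a path of $\pi$. Opponent's choices extend $v$ to the new variables, and the extended valuation satisfies every context on the path. Conversely, a path and a model satisfying its contexts determine a play consistent with $[\![\pi]\!]$. Its addresses are those read from the path.

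## 4. Full Completeness

**Theorem 4.1.** *Let $S$ be any sequent over any countable language. The map $\pi\mapsto[\![\pi]\!]$ is a bijection from the analytic proofs of $S$ to the uniform total strategies on $S$. Moreover:*

*(a) $[\![\pi]\!]$ is winning if and only if $\pi$ is progressing.*

*If the guard of $S$ is finitary, then also:*

*(b) $[\![\pi]\!]$ is continuous if and only if $\pi$ is finitary;*

*(c) $[\![\pi]\!]$ is bounded and continuous if and only if $\pi$ is finite.*

In particular, every uniform winning strategy is denoted by a unique progressing analytic proof. By the soundness theorem of [4], every WS1 proof, over any countable language, has a unique such normal form.

Without function symbols, $\mathrm{Con}(X)$ is finite and every guard is finitary. Part (c) then gives the correspondence of [4, Theorem 7.1], with equalities examined only when Player needs them.

Two examples show what changes with a unary function symbol $f$. First, the formula
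$$(f(x)\ne x)\oplus{\downarrow}(f(x)=x)$$
has a finite analytic proof, which splits on $f(x)=x$. It has no proof from the core rules of [4], since there is no second variable to match and neither disjunct is valid.

Second, consider $\top\oplus\top$ over $\{x\}$. For any set $Z$ of positive integers, let Player choose the left move exactly when the size of the $f$-orbit of $x$ belongs to $Z$. This gives $2^{\aleph_0}$ uniform winning strategies, each one move long. So no countable collection of proofs denotes all bounded strategies, and continuity cannot be dropped from (c).

### 4.1 Uniform Choice

**Proposition 4.2.** *Every uniform total strategy $\sigma$ on a sequent has the form $r((\sigma_i)_i)$ for exactly one rule instance $r$ and one family of uniform total strategies $\sigma_i$ on its premises.*

*Proof.* The shape of the sequent determines the rule, up to the partition in a choice rule. The shapes with no rule are $\mathbf 0,\Gamma$ and $\bot$ alone. They have no total strategy, because the context has a model. An axiom has exactly one total strategy.

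The operations for structural rules, move rules and pairs are bijections on total strategies, and they commute with morphisms.

For ($\forall$), the models of the premise are the $(L,v[x\mapsto l])$ with $(L,v)$ a model of $\Phi$. A morphism from such a model to $(L',v'[x\mapsto l'])$ is a morphism $(L,v)\to(L',v')$ sending $l$ to $l'$. So $\sigma$ is uniform exactly when its family of components is.

For (at$-$), the strategy is trivial in models where the fact fails, and morphisms out of those models impose no condition. The other models are exactly those of the premise. For (at$+$), totality forces the fact to hold in every model, and the two families of games coincide.

For a choice rule, let $\kappa\in U$. By totality, $\sigma$ has an opening move in $L_\kappa$. By (L1) and uniformity, its image is the opening move in every model of $\Phi$ with kernel $\kappa$. Thus the side chosen in $\oplus$ or ⅋ depends only on $\kappa$. For $\exists$, the witness is the image of an element of $T(X)/\kappa$, and this class has a unique first term.

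This determines the partition. The $\sigma_i$ are then the restrictions of $\sigma$ to its parts, with the initial choice removed. ∎

### 4.2 Reification and Uniqueness

Given $\sigma$, apply Proposition 4.2 to it, then to each $\sigma_i$, and so on. The rule instances obtained form an analytic proof $\mathsf{reify}(\sigma)$. The strategies attached to its nodes satisfy the recursion in Lemma 3.1. Hence $[\![\mathsf{reify}(\sigma)]\!]=\sigma$.

If $[\![\pi]\!]=[\![\pi']\!]$, Proposition 4.2 shows that the two proofs end in the same rule and that their immediate subproofs have equal denotations. By induction they agree to every depth. This proves the bijection.

### 4.3 Winning Strategies

Suppose $\pi$ is progressing. An infinite play consistent with $[\![\pi]\!]$ is traced along an infinite branch. The kernel of the extended valuation shows that this branch is consistent. So it is good, and Player wins by Lemma 2.1.

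Conversely, suppose $[\![\pi]\!]$ is winning, and let $\kappa$ witness the consistency of an infinite branch. Form the quotient by $\kappa$ of the term algebra on the variables of the branch. Make all facts other than disequations true. This model satisfies every context on the branch, so the branch determines an infinite play consistent with $[\![\pi]\!]$. Player wins it, and the branch is good by Lemma 2.1. This proves (a).

### 4.4 Finitary and Finite Proofs

Suppose $\pi$ is finitary and $s[\bar v]\in[\![\pi]\!]$. Trace this play to its last move, reaching a context $(X';U';\Theta')$. Let $D$ consist of:

- the facts in $\Theta'$;
- finitely many equations and disequations, true under $\bar v$, which imply $U'$;
- the equations between Player's terms in $s$ and the corresponding witnesses on the path.

Every model of $D$ satisfies all the contexts on the path, and so yields its own instance of $s$. Hence $[\![\pi]\!]$ is continuous.

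Conversely, suppose $\sigma=[\![\pi]\!]$ is continuous. We show by induction from the root that every guard is clopen. Only choice rules need attention. Consider one with context $(X';U';\Theta')$, where $U'$ is clopen, and let $\kappa$ belong to the part $U_i$.

In $L_\kappa$, trace the path from the root to this node, and continue until Player's move is complete. The first formula remains positive during this continuation, so no variables or facts are added. We obtain a pattern $s$ over $X'$ whose value in $L_\kappa$ belongs to $\sigma$. Let $D$ be given by continuity.

By (L2), $L_{\kappa'}$ satisfies $D$ for all $\kappa'\in U'$ near $\kappa$. If the rule is ($\exists$), shrink this neighbourhood so that the chosen term remains first in its class. For such $\kappa'$, the model $L_{\kappa'}$ follows the same path to our node, and the value of $s$ belongs to $\sigma$. As $\sigma$ is deterministic, it makes the same choice there. So $\kappa'\in U_i$.

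The parts are therefore open. They partition a clopen set, so they are clopen. This proves (b).

A finite proof clearly denotes a bounded strategy, and this is continuous by (b). Conversely, if $[\![\pi]\!]$ is bounded and continuous, then $\pi$ is finitary and hence finitely branching. An infinite branch would be consistent and would give an infinite play, as in Section 4.3. So there is none, and $\pi$ is finite by König's lemma. This proves (c), and completes the proof of Theorem 4.1. ∎

## 5. Completeness without $!$

Although a winning strategy need not be continuous, a compactness argument of Herbrand's kind can replace it by one that is.

**Theorem 5.1.** *A sequent with finitary guard and no occurrence of $!$ is valid if and only if it has a finite analytic proof. If the language has no function symbols, every uniform winning strategy on such a sequent is bounded.*

By the second statement and [4, Theorem 7.1], the original system WS1 is fully complete for function-free sequents without $!$.

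*Proof.* Finite proofs are progressing, so their conclusions are valid. Conversely, let $\pi$ be a progressing proof of the sequent. By Lemma 2.1 it has no consistent infinite branch. Without function symbols $\pi$ is finitary, and therefore finite. This gives the second statement.

In general, call $\kappa$ *settled* for $X,\Theta,\Gamma$ if $(X;V;\Theta)\vdash\Gamma$ has a finite proof for some clopen $V\ni\kappa$. The settled congruences form an open set. We first observe:

**(†)** If every member of a nonempty clopen set $V$ is settled, then $(X;V;\Theta)\vdash\Gamma$ has a finite proof.

Indeed, compactness partitions $V$ into finitely many clopen sets, each contained in a guard that has a finite proof. Restrict the corresponding strategies to these sets and take their union. It is total, bounded and continuous. It is uniform because morphisms preserve kernels. Now apply Theorem 4.1(c).

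Next, suppose that $\kappa$ lies in the guard at some node of $\pi$ and is unsettled there. We claim that the guard of some premise contains an unsettled congruence equal to or extending $\kappa$. Assume otherwise. In each case we settle $\kappa$, using (†) to shrink neighbourhoods.

- For axioms, structural rules, move rules and pairs, intersect the neighbourhoods given by the premises and apply the rule.
- For a choice rule, use the premise containing $\kappa$ and the partition with only that part nonempty. For ($\exists$), first shrink the neighbourhood so that the term remains first in its class.
- For (at$+$), shrink the neighbourhood by (L2) so that the fact holds throughout.
- For (at$-$) with an atom other than an equation, apply the rule directly. For an atom $s=t$, either $\kappa$ satisfies it, and the rule has no premise under the guard $s=t$, or $\kappa$ lies in the guard of the premise, and we shrink the neighbourhood into $s\ne t$.
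- For ($\forall$), the congruences unsettled for the premise form a compact set. Its image in $\mathrm{Con}(X)$ is closed and omits $\kappa$. Choose a clopen $V\ni\kappa$ disjoint from this image. Apply (†) to $V^x$, and then apply the rule.

This proves the claim. An unsettled congruence in the root guard would therefore generate a consistent infinite branch of $\pi$, which is impossible. So (†) gives a finite proof. ∎

## 6. The Complexity of Validity

Fix a language with no function symbols and infinitely many predicate symbols of each arity. Its sequents are finite objects. Let $\mathrm{Val}_k$ be the set of valid sequents in which $!$ is nested at most $k$ deep.

An arithmetical formula $\psi(\alpha)$, with $\alpha\in2^\omega$, defines a game. Players I and II alternately choose the bits $a_0,b_0,a_1,b_1,\dots$ of $\alpha$, and I wins if $\psi(\alpha)$ holds. By Martin's theorem that Borel games are determined [14], one of them has a winning strategy. Let $\mathrm{Win}_n$ be the set of $\Sigma^0_n$ formulas for which I has one.

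**Theorem 6.1.** *$\mathrm{Val}_0$ is $\Sigma^0_1$-complete. For every $k\ge1$, the sets $\mathrm{Val}_k$ and $\mathrm{Win}_{2k+2}$ are many-one equivalent. The reduction from $\mathrm{Win}_{2k+2}$ uses no equality and exactly $k$ occurrences of $!$.*

Until Section 6.6, we assume $k\ge1$.

### 6.1 Proof Search

Starting from a sequent, let I choose a rule instance concluding it, let II choose a premise, and repeat. A player with no available choice loses. Player I wins an infinite branch if it is good. All branches are consistent here, so Theorem 4.1 shows that I has a winning strategy exactly when the sequent is valid.

Every position offers a finite, computable list of choices. These can be coded by blocks of bits, ignoring the other player's intervening bits. It remains to bound the complexity of goodness.

Recurrence of an address is $\Pi^0_2$. We claim that goodness at a subformula of $!$-depth $d\ge1$ is $\Sigma^0_{2d+2}$, uniformly in the address. At depth $0$, goodness is false by Lemma 2.1.

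A $!$-address of depth $d$ is good when it is recurrent and each child is non-recurrent or good. This is $\Pi^0_3$ for $d=1$, and inductively $\Pi^0_{2d+1}$ for $d>1$. The other connectives contribute only finite conjunctions, conditions on recurrence, and existential number quantifiers. This proves the claim.

The conditions for finite plays are $\Sigma^0_1$ or $\Pi^0_1$. Hence $\mathrm{Val}_k$ reduces to $\mathrm{Win}_{2k+2}$.

### 6.2 The Free Game

For the converse reduction, we first dispense with models. Let $A$ be a formula over $X$ without equality. The *free game* on $A$ is played over a growing set of *names*, initially $X$.

At a universal quantifier, Opponent introduces a new name. He may play any negative atom, thereby *asserting* its fact. Player's witnesses must be existing names. He may play a positive atom, or *cite* it, only if it has been asserted.

**Lemma 6.2.** *The sequent $(X;\mathrm{Con}(X);\emptyset)\vdash A$ is valid if and only if Player has a winning strategy in the free game.*

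*Proof.* Suppose he has one. In any model, he gives each of Opponent's choices a new name, follows the free strategy, and evaluates the names in its replies. Each fact he cites is true, since Opponent was able to play the corresponding negative atom. This procedure commutes with morphisms and preserves addresses. So it is uniform and winning.

Conversely, let $\sigma$ be uniform and winning. For a position $s$ of the free game, let $L_s$ consist of its names, with just the asserted facts and the disequations true. We maintain $s\in\sigma_{L_s}$ at Opponent's turns.

If Opponent plays $m$, then $s\in\sigma_{L_{sm}}$ by uniformity. Totality supplies a reply in $L_{sm}$, and this reply is legal in the free game. An opening move is obtained in the same way.

Finally, every $L_s$ maps into the model consisting of all names, with all facts other than disequations true. Every infinite play so obtained is consistent with $\sigma$ in that model, so Player wins it. ∎

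### 6.3 Encoding a Game

Fix a $\Sigma^0_{2k+2}$ formula $\psi$. Let $\ell(m)$ be the length of the sequence coded by $m$, and $(m)_n$ its $n$th entry.

**Lemma 6.3.** *One can compute a primitive recursive predicate $R$, closed under prefixes in its last argument, such that $\psi(\alpha)\iff\exists m_0\,\psi_1(m_0)$, where*
$$
\begin{aligned}
\psi_j(m_0,\dots,m_{j-1})&\iff\forall n\,\exists m_j\,\big(\ell(m_j)>n\wedge\psi_{j+1}(m_0,\dots,m_j)\big)\quad(1\le j\le k),\\
\psi_{k+1}(m_0,\dots,m_k)&\iff\forall t\,R(m_0,\dots,m_k,\alpha{\restriction}t).
\end{aligned}
$$

*Proof.* A formula $\forall n\,\exists y\,\theta(n,y)$ holds exactly when there are $m$ with arbitrarily large $\ell(m)$ satisfying $\forall n<\ell(m)\ \theta(n,(m)_n)$. If $\theta$ is $\Pi^0_p$, so is this last condition. Apply this $k$ times to the $\Pi^0_{2k+1}$ part of $\psi$. The remaining $\Pi^0_1$ formula has the stated normal form. ∎

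We construct a formula with one free variable $o$. It has three parts, which record a play, compute with it, and evaluate $\psi$.

**Recording a play.** With $a,b$ ranging over bits, put
$$
\begin{aligned}
\mathsf{Sel}(y)&=\exists y'\exists z.\ \bigoplus_{a,b}\big(\overline C_{ab}(y,y')\oslash S_{ab}(y,y',z)\big),\\
\mathsf{Grow}&={?}\,\exists u.\ \bigoplus_a{\downarrow}\,\forall y.\ \mathop{\&}_b\big(C_{ab}(u,y)\lhd\mathsf{Sel}(y)\big).
\end{aligned}
$$

In $\mathsf{Grow}$, Player names $u$ and a bit $a$. Opponent answers with a new child $y$ of $u$ and a bit $b$. Player can create many children of a name. However, he obtains only one copy of $\mathsf{Sel}(y)$, in which to select a child of $y$ and *register* a name $z$. This makes his choices irrevocable.

From now on we omit the bars when speaking of facts. A *chain* is a finite or infinite sequence of facts
$$S_{a_nb_n}(y_n,y_{n+1},r_n),\qquad n=0,1,\dots,$$
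with $y_0=o$ and the $y_n$ distinct. A set of $S$-facts *has* this chain if these are precisely its members whose first argument is some $y_n$. The $r_n$ are the *registered names*. An infinite chain determines $\alpha=a_0b_0a_1b_1\cdots$.

**Computing.** We define a finite set $\Pi$ of Horn clauses. It contains $\mathrm{Num}(o)$. It also contains the clauses with body $\mathrm{Num}(y)\wedge S_{ab}(y,y',z)$ and respective heads
$$\mathrm{Num}(y'),\qquad\mathrm{Succ}(y,y'),\qquad\mathrm{Bit}_{ab}(y),\qquad\mathrm{Reg}(y,z).$$
On an infinite chain, these define a copy of the natural numbers, with $y_n$ representing $n$ and with access to $\alpha$.

The graph of every function primitive recursive in $\alpha$ can be defined over this copy by function-free Horn clauses, effectively and uniformly in $\alpha$ (compare [18]). The initial functions and the bits of $\alpha$ are immediate. Composition takes one clause and primitive recursion takes two.

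Add such clauses, requiring $\mathrm{Num}$ of every variable, to define $\mathrm{Len}(y_n,y_m)$ as $n<\ell(m)$, and $R^*(y_{m_0},\dots,y_{m_k},y_t)$ as $R(\vec m,\alpha{\restriction}t)$. Finally add
$$\mathrm{Reg}(t,z)\wedge\mathrm{Len}(t,w)\to B(z,w),\qquad \mathrm{Reg}(t,z)\wedge R^*(\vec w,t)\to G(\vec w,z).$$

Consider the least model of $\Pi$ over a set of $S$-facts with a chain. In it, $\mathrm{Num}$ holds exactly of the $y_n$, and $B(z,w)$ implies that $z$ is registered and $\mathrm{Num}(w)$ holds. If the chain is infinite, then:

- **(B)** $B(z,w)$ holds exactly when $w=y_m$ and $z=r_n$ for some $m$ and some $n<\ell(m)$.
- **(G)** $G(\vec w,z)$ holds exactly when $w_i=y_{m_i}$ for all $i$ and $z=r_t$, for some $\vec m,t$ with $R(\vec m,\alpha{\restriction}t)$.

Translate clauses into formulas by
$$[\ \to F]={\downarrow}F,\qquad[F_1,\vec F\to F]=\overline{F_1}\oslash{\uparrow}[\vec F\to F].$$
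Let $\mathsf{Horn}$ be the ⅋ of the formulas ${?}\,\exists\vec x.[c]$ for $c\in\Pi$, where $\vec x$ lists the variables of $c$ other than $o$. Player *fires* an instance of a clause by citing its body, after which Opponent asserts its head. Thus every fact asserted here lies in the least model over the $S$-facts asserted so far.

**Evaluating.** For $1\le j\le k$, define
$$
\begin{aligned}
E_0&={?}\big({\downarrow}\bot\oplus\exists w_0.(\overline{\mathrm{Num}}(w_0)\oslash N_1)\big),\\
N_j&={!}\,\forall z_j.{\uparrow}E_j,\\
E_j&={?}\big({\downarrow}\bot\oplus\exists w_j.(\overline B(z_j,w_j)\oslash N_{j+1})\big),\\
N_{k+1}&=\forall z.{\uparrow}\,{?}\big({\downarrow}\bot\oplus\overline G(w_0,\dots,w_k,z)\big).
\end{aligned}
$$
A copy in which Player chooses ${\downarrow}\bot$ is a *dummy*. It ends after Opponent's reply. The required formula is
$$A_\psi=\mathsf{Sel}(o)\mathbin{⅋}\mathsf{Grow}\mathbin{⅋}\mathsf{Horn}\mathbin{⅋}E_0.$$
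It contains exactly $k$ occurrences of $!$.

An *instance* of $E_j$ or $N_j$ is an address carrying that subformula, together with the names assigned to its variables during play. We write $N_j(\vec m)$ for an instance of $N_j$ in which $w_i=y_{m_i}$ for $i<j$. The definition of goodness gives the following.

- The whole play is good exactly when $E_0$ is good.
- An instance of $E_j$ is good exactly when it contains a good instance of $N_{j+1}$.
- For $j\le k$, an instance of $N_j$ is good exactly when it is recurrent and all its recurrent instances of $E_j$ are good.
- No instance of $N_{k+1}$ is good.

For scheduling, fix a sequence $g$ in which every natural number, and a further symbol $*$, occurs infinitely often.

### 6.4 Player's Strategy

**Proposition 6.4.** *If I wins the game $\psi$, then Player wins the free game on $A_\psi$.*

*Proof.* Order the names by their introduction. Player proceeds in rounds, maintaining a chain. In round $n$ he does the following.

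1. In $\mathsf{Grow}$, he plays $u=y_n$ and the bit $a_n$ prescribed by I's winning strategy. Opponent supplies $y_{n+1}$ and $b_n$.
2. In $\mathsf{Sel}(y_n)$, he selects $y_{n+1}$ and registers the $n$th name.
3. He fires each of the finitely many clause instances whose bodies were asserted before this step.
4. He makes one move in $E_0$.

The last move is given by the following recursive instructions.

- For his $i$th move in an instance of $E_j$: if $g(i)$ numbers an open copy that is not a dummy, he follows the instructions for its $N_{j+1}$. Otherwise he opens a new copy. He uses the earliest name not yet tried in this instance for which the required fact has been asserted, or plays a dummy if there is none.
- In an instance of $N_j$ with $j\le k$, he follows the instructions for the unique $E_j$ that is at his turn.
- In an instance of $N_{k+1}$, he cites $G$ if it has been asserted, and otherwise plays a dummy.

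These instructions always give a legal move, so he wins all maximal finite plays. In an infinite play, the chain is infinite, $\psi(\alpha)$ holds, every name is registered, and every fact in the least model is eventually asserted. In each recurrent instance of $E_j$, he eventually tries every eligible witness and returns to its copy infinitely often.

We show by downward induction on $j$ that every recurrent instance $N_j(\vec m)$ for which $\psi_j(\vec m)$ holds is good.

For $j=k+1$ there is no such instance. Its name $z$ is registered, so (G) shows that $G(\vec w,z)$ is eventually asserted. Player then cites it, and no further move in the instance is possible.

For $j\le k$, take a recurrent instance of $E_j$ inside $N_j(\vec m)$, with $z_j=r_n$. Choose $m$ such that $\ell(m)>n$ and $\psi_{j+1}(\vec m,m)$ holds. By (B), the witness $y_m$ is eventually eligible. So this $E_j$ contains a recurrent instance $N_{j+1}(\vec m,m)$, which is good by induction. Hence $N_j(\vec m)$ is good.

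Finally, $E_0$ is recurrent and contains a recurrent $N_1(m_0)$ for which $\psi_1(m_0)$ holds. So the play is good. ∎

### 6.5 Opponent's Strategy

**Proposition 6.5.** *If II wins the game $\psi$, then Player has no winning strategy in the free game on $A_\psi$.*

*Proof.* Let $\tau$ be a winning strategy for II. Opponent assigns a position $p(y)$ of that game to every name $y$. It is empty unless $y$ is introduced in $\mathsf{Grow}$. When Player plays $u,a$ there, Opponent answers with $b=\tau(p(u)a)$ and sets $p(y)=p(u)ab$. His other replies outside $E_0$ are forced.

There is at most one copy of $\mathsf{Sel}(y)$ for each $y$, so $y$ is the first argument of at most one $S$-fact. Moreover, $S_{ab}(y,y',z)$ implies $p(y')=p(y)ab$. The asserted $S$-facts therefore have a chain. If it is infinite, then $\alpha$ follows $\tau$, and $\psi(\alpha)$ fails.

Inside $E_0$, the following instructions either give a move or say *wait*.

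- In an instance of $E_j$, exactly one copy is at Opponent's turn. If it is a dummy, he answers it. Otherwise he follows the instructions for its $N_{j+1}$.
- For his $i$th move in an instance of $N_j$ with $j\le k$: if $g(i)$ numbers an open copy whose $E_j$ gives a move, he plays that move. Otherwise he opens a new copy.
- In an unopened instance $N_{k+1}(\vec m)$, he waits unless the chain already has at least $t$ links, for some $t$ such that $R(\vec m,\alpha{\restriction}t)$ fails. In that case he opens it. Afterwards he answers dummies, and waits if Player cites $G$.

The parameters $\vec m$ are defined, because Player had to cite $\mathrm{Num}$ or $B$ for each witness. The second instruction never waits. Since $k\ge1$, Opponent therefore always has a move. It remains to show that an infinite play is not good.

*Suppose the chain remains finite.* A recurrent instance of $N_1$ has infinitely many copies with distinct names $z_1$. One of these names is never registered. In that copy Player can only play dummies, and Opponent returns to answer them infinitely often. Its $E_1$ is recurrent and not good. Hence no instance of $N_1$ is good, and neither is $E_0$.

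*Suppose the chain is infinite.* Player can never cite $G$. For when Opponent opens $N_{k+1}(\vec m)$, his name $z$ is new, so it differs from $r_0,\dots,r_{t-1}$. Also $R(\vec m,\alpha{\restriction}n)$ fails for every $n\ge t$, by closure under prefixes. Thus (G) excludes $G(\vec w,z)$. It follows that Opponent waits only finitely long in any $N_{k+1}(\vec m)$ for which $\psi_{k+1}(\vec m)$ fails.

We show by downward induction that $N_j(\vec m)$ is not good if $\psi_j(\vec m)$ fails. The case $j=k+1$ is immediate. Let $j\le k$, and suppose the instance is recurrent. Choose $n$ such that $\psi_{j+1}(\vec m,m)$ fails whenever $\ell(m)>n$. Among the infinitely many copies, choose one with $z_j\notin\{r_0,\dots,r_{n-1}\}$.

By (B), every witness $y_m$ used in its $E_j$ has $\ell(m)>n$. So $\psi_{j+1}$ fails at all its instances of $N_{j+1}$, and by induction this $E_j$ is not good.

This $E_j$ is nevertheless recurrent. The schedule $g$ selects its copy infinitely often, and Opponent does not wait there forever. For $j<k$ he never waits there, and for $j=k$ we have just seen that each wait ends. Hence $N_j(\vec m)$ is not good.

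As $\psi_1(m_0)$ fails for every $m_0$, the address $E_0$ is not good. ∎

By determinacy and Lemma 6.2, the two propositions show that $A_\psi$ is valid exactly when $\psi\in\mathrm{Win}_{2k+2}$.

### 6.6 Incompleteness

To finish Theorem 6.1, note that $\mathrm{Val}_0$ is recursively enumerable by Theorem 5.1. For hardness, take a sentence $\exists t\,Q(t)$ with $Q$ primitive recursive. Define $Q$ by clauses as above, add a clause $Q(t)\to G$ with $G$ nullary, and replace $E_0$ by $\overline G$.

If the sentence is true, Player extends a chain and fires clauses until he can cite $G$, and then he has won. If it is false, let Opponent always choose $b=0$. The $S$-facts still have a chain, and $G$ is never derivable: a finite chain extends to an infinite one, and least models are monotone. So Opponent always has a reply, and he wins infinite plays by Lemma 2.1. This completes the proof of Theorem 6.1. ∎

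**Corollary 6.6.** *The set of valid function-free sequents with one occurrence of $!$ is neither $\Sigma^1_1$ nor $\Pi^1_1$. No sound system whose set of theorems lies in either class proves them all. In particular, WS1 is incomplete, as is every sound recursively axiomatised extension of it. Some of these valid sequents have no hyperarithmetical progressing proof.*

*Proof.* Let $T$ be a recursive tree on $\mathbb N$. Saying that a given player's bits contain infinitely many ones and code, in unary, a branch of $T$ is a $\Pi^0_2$ condition.

Player I can make this condition true of his own bits exactly when $T$ is ill-founded. He wins the game in which it must fail for II's bits exactly when $T$ is well-founded. Hence $\mathrm{Win}_4$ is both $\Sigma^1_1$-hard and $\Pi^1_1$-hard. Theorem 6.1 with $k=1$ gives the first claim, and the claims about proof systems follow.

Being a progressing proof of a given sequent is a $\Pi^1_1$ property. By Kleene's theorem, $\Pi^1_1$ is closed under existential quantification over hyperarithmetical reals [15, 4D.3]. If every valid sequent of this kind had a hyperarithmetical progressing proof, their set would therefore be $\Pi^1_1$. ∎

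## 7. Further Directions

Three questions are not settled here.

- The lower bound uses quantifiers. Is WS1 complete for quantifier-free sequents with both exponentials?
- With function symbols, one choice by Opponent can reveal infinitely many equations to Player. Does this make validity at $!$-depth $k\ge1$ harder than $\mathrm{Win}_{2k+2}$?
- Corollary 6.6 shows that finite proofs with cut and the anamorphism rule miss some valid sequents. Is there an intrinsic description of the unbounded strategies they do denote?
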